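\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage[textheight=8.77in,textwidth=6.6in]{geometry}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{TwoRemarks}{Two Remarks}

\newcommand{\CL}{\mathrm{CL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fb}{\mathfrak{b}}
\numberwithin{equation}{section}

\begin{document}

\title[Class numbers, central values, and Tate--Shafarevich groups]{On class numbers, central $L$-values, and Tate--Shafarevich groups of quadratic twists}
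\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sign of the functional equation is the only obstruction to imposing class number divisibility and the non-vanishing of a twisted central $L$-value at the same time. Let $f$ be any newform of weight $2k$ and trivial character that has an imaginary quadratic twist of root number $+1$, and let $n$ be any positive integer. Let $\Psi$ be the set of square-free $D>0$ for which $L(f\otimes\chi_{-D},k)\neq0$ and the class group of $\Q(\sqrt{-D})$ has an element of order $n$. We prove that
$$\#\{D\leq X: D\in\Psi\}\gg X^{\frac1{16}-\varepsilon},$$
even when finitely many local conditions compatible with the root number are prescribed. The earlier method of Balog and Ono rests on congruences modulo $2$ that are available only for some forms, while our argument needs no congruences. As an application, let $n$ be odd, and let $A/\Q$ be a simple modular abelian variety of square-free level that contains $\Z/n\Z$ or $\mu_n$. Then $A$ has infinitely many quadratic twists of rank zero whose Tate--Shafarevich groups have an element of order $n$.
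\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec1}

Throughout, $D$ denotes a positive square-free integer, $\CL(-D)$ is the ideal class group of $\Q(\sqrt{-D})$, and $\chi_{-D}$ is the quadratic character of this field. In 1922, Nagell \cite{Nagell} proved that every positive integer $n$ is the order of an element of $\CL(-D)$ for infinitely many $D$ (see also Ankeny and Chowla \cite{AC}). The heuristics of Cohen and Lenstra \cite{CL} lead one to expect that such $D$ have positive density, and Smith \cite{Smith1} has proved this when $n$ is a power of $2$. For general $n\geq3$, Murty \cite{Murty} obtained the bound
\begin{equation}\label{eq:Murty}
\#\{D\leq X:\CL(-D)\text{ has an element of order }n\}\gg_n X^{\frac12+\frac1n}.
\end{equation}
Soundararajan \cite{Sound} improved the exponent, but his exponent also tends to $\frac12$ as $n$ grows.

The same integers $D$ index the imaginary quadratic twists of a newform $f$ of weight $2k$ and trivial character. The central value $L(f\otimes\chi_{-D},k)$ vanishes when the root number of the twist is $-1$, and it is expected to be non-zero for almost all of the remaining $D$. Friedberg and Hoffstein \cite{FH} proved that it is non-zero infinitely often whenever the root number allows it. For elliptic curves $E/\Q$, recent work of Smith \cite{Smith2}, combined with the converse theorem in \cite{OAI}, shows that almost all twists $E_{-D}$ have analytic rank $0$ or $1$. However, these theorems say nothing about the discriminants that are constructed in the proof of \eqref{eq:Murty}, which have density zero.

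This raises the problem of producing a single $D$ with both properties. One reason to want such $D$ is the work of Frey \cite{Frey}, which shows that if $E$ has a rational point of odd prime order $\ell$, then under local conditions the $\ell$-torsion of $\CL(-D)$ contributes to the Selmer group of $E_{-D}$. If the central value is non-zero, then this contribution must survive in the Tate--Shafarevich group $\Sha(E_{-D})$. The constructions of ideal classes from points on curves \cite{Buell,GL,Soleng} are of no help when they are applied to $E$ itself, because they start from a rational point on $E_{-D}$.

The closest earlier work that we know of is due to Balog and Ono \cite{BO}. They use the circle method to construct ideal classes of a given order for discriminants whose variable prime factors lie in a Chebotarev set, and they combine this with a theorem of Ono \cite{Ono} which keeps the central value non-zero on such discriminants. For suitable elliptic curves with a rational point of order $\ell\in\{3,5,7\}$, they obtain
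\begin{equation}\label{eq:BO}
\#\{D\leq X: L(E_{-D},1)\neq0\text{ and }\Sha(E_{-D})[\ell]\neq0\}\gg\frac{X^{\frac12+\frac1{2\ell}}}{\log(X)^2}.
\end{equation}
Ono's theorem is proved by congruences modulo $2$, and it requires that some Hecke eigenvalue of $f$ at an odd prime of good reduction be a unit at a prime above $2$. This fails for every elliptic curve with a rational point of order $2$, and for every eigenform of level one.

We solve the problem for every $f$ and every $n$, and we also allow local conditions.

\begin{theorem}\label{thm:main}
Let $f$ be a newform of weight $2k\geq2$ and trivial character, let $n$ be a positive integer, and let $S$ be a finite set of primes. Suppose that $D_0$ is a positive square-free integer for which $f\otimes\chi_{-D_0}$ has root number $+1$. Let $\Psi$ be the set of positive square-free integers $D$ with the following properties.
\begin{enumerate}
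\item The ratio $D/D_0$ is a square in $\Q_p$ for every $p\in S$.
\item The group $\CL(-D)$ has an element of order $n$.
\item We have $L(f\otimes\chi_{-D},k)\neq0$.
\end{enumerate}
Then for every $\varepsilon>0$ and all sufficiently large $X$, we have
$$\#\{D\leq X:D\in\Psi\}\gg X^{\frac1{16}-\varepsilon},$$
where the implied constant depends on $f$, $n$, $S$, $D_0$, and $\varepsilon$.
\end{theorem}

\begin{TwoRemarks}\ \

\noindent(1) The hypothesis on the root number cannot be removed. If $f$ has level $N$ and $S$ contains the primes dividing $2N$, then all of the twists allowed by the first condition have the same root number.

\noindent(2) Our bound falls well short of the expected positive proportion, and it is weaker than the bound of Balog and Ono in the cases that their method covers. Its merit is that it holds for all $f$, with an exponent that does not depend on $n$. Under the Lindel\"of Hypothesis, the proof gives the exponent $\frac14-\varepsilon$. We prove nothing about real quadratic fields or about twists of rank one.
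\end{TwoRemarks}

If the conductor of $\chi_{-D}$ is prime to $N$, then twisting multiplies the root number by $\chi_{-D}(-N)$. Therefore, a suitable $D_0$ exists whenever $N$ is not a square. By modularity and Kolyvagin's theorem, we obtain the following consequence.

\begin{corollary}\label{cor:elliptic}
Let $E/\Q$ be an elliptic curve whose conductor is not a square, and let $n$ be a positive integer. Then there are $\gg X^{\frac1{16}-\varepsilon}$ integers $D\leq X$ for which $E_{-D}(\Q)$ is finite and $\CL(-D)$ has an element of order $n$.
\end{corollary}

Our second result concerns Tate--Shafarevich groups. For a newform $f$ of weight $2$, let $A_f/\Q$ be the associated simple abelian variety. For any abelian variety $A/\Q$, let $A_{-D}$ be its twist by $\chi_{-D}$.

\begin{theorem}\label{thm:sha}
Let $f$ be a newform of weight $2$, level $N$, and trivial character, let $A/\Q$ be isogenous to $A_f$, and let $n$ be odd. Suppose that one of the following conditions holds.
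\begin{enumerate}
\item The variety $A$ has a subgroup isomorphic to $\mu_n$ over $\Q$, and some twist $f\otimes\chi_{-D_0}$ has root number $+1$.
\item The group $A(\Q)$ has a point of order $n$, and $N$ is square-free.
\end{enumerate}
Then for every $\varepsilon>0$ and all sufficiently large $X$, we have
$$\#\{D\leq X: A_{-D}(\Q)\text{ is finite and }\Sha(A_{-D})\text{ has an element of order }n\}\gg X^{\frac1{16}-\varepsilon}.$$
\end{theorem}

For example, Theorem~\ref{thm:sha} applies with $n=3$ to the elliptic curve $X_0(14)$, whose torsion subgroup is $\Z/6\Z$. It applies with $n=11$ to the surface $J_0(23)$, and with $n=29$ to the fivefold $J_0(59)$. When the local Selmer ratios of an isogeny force a Selmer group to be large, there is a different source of elements of $\Sha$, which can even give a positive proportion of twists \cite{BKLS,SW}. Theorem~\ref{thm:sha} makes no assumption on these ratios.

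To prove Theorem~\ref{thm:main}, we use Waldspurger's theorem to express the central values as the squares of the coefficients $c(u)$ of a form of half-integral weight. Nagell's construction gives ideal classes when $u$ is essentially a high power minus a square, and a sum of $c(u)$ over all such $u$ is a single coefficient of a form of integral weight. Sums of this shape are classical for class numbers (see Cohen \cite{Cohen}), and Ono and Skinner \cite{OS} used multiplication by a theta series, modulo $2$, to prove non-vanishing theorems. We work over $\C$ instead. Along the powers of a fixed prime, the sums satisfy a linear recurrence whose roots all have the same absolute value. One non-zero term therefore forces the sums to have full size in every sufficiently long block of exponents.

In Section~\ref{sec2}, we define our family of fields and show that few of them fail to have the required ideal class. In Section~\ref{sec3}, we bound a sum of central values over this family from below, and we deduce Theorem~\ref{thm:main}. Section~\ref{sec4} contains the proof of Theorem~\ref{thm:sha}.

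\section{A Family of Imaginary Quadratic Fields}\label{sec2}

In this section, we fix a positive square-free integer $D_0$, a positive integer $n$, a positive multiple $R$ of $8n^3D_0$, and a prime $q\equiv1\pmod R$. For integers $j\geq0$ and $t$, we put
\begin{equation}\label{eq:u}
u(j,t):=D_0\,q^{2j}-(D_0Rt)^2.
\end{equation}

\begin{definition}
A pair $(j,t)$ is \textbf{admissible} if $j$ is a positive multiple of $2n$, $q\nmid t$, and $u(j,t)>0$. For such a pair, we write $D(j,t)$ for the square-free part of $u(j,t)$.
\end{definition}

The following lemma is a form of Nagell's construction that keeps track of the local behavior of the field.

\begin{lemma}\label{lem:family}
Let $(j,t)$ be admissible. Write $u(j,t)=Ds^2$ with $D=D(j,t)$, and put $K:=\Q(\sqrt{-D})$ and $\alpha:=D_0Rt+\sqrt{-u(j,t)}$. Then the following are true.
\begin{enumerate}
\item We have $D_0\mid D$ and $\gcd(s,R)=1$, and $D/D_0$ is a square in $\Q_p$ for every $p\mid R$.
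\item The prime $q$ splits in $K$ as $\fq\overline{\fq}$, where the factors can be labeled so that
$$(\alpha)=\fd\,\fq^{2j},\qquad \fd^2=(D_0).$$
\item For fixed $j$, each value of $D$ arises from at most $12$ values of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $u(j,t)=D_0m$, where $m=q^{2j}-D_0R^2t^2\equiv1\pmod R$. Thus $m$ is prime to $R$, and hence to $D_0$, so that $m=(D/D_0)s^2$ with $D/D_0\in\Z$. Since $8\mid R$, the integer $m$ is a square in $\Q_p$ for every $p\mid R$.

(2) The algebraic integer $\alpha$ has norm $D_0q^{2j}$ and trace $2D_0Rt$. The primes dividing $D_0$ ramify in $K$, which accounts for the factor $\fd$. Since $q$ does not divide the trace, no prime above $q$ divides both $\alpha$ and $\overline\alpha$. Therefore $q$ splits, and only one of its two factors divides $\alpha$.

(3) The element $\alpha$ generates one of two ideals determined by $K$ and $j$. The field $K$ has at most $6$ units, and the trace of $\alpha$ determines $t$.
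\end{proof}

By Lemma~\ref{lem:family}, the order of the class of $\fq$ divides $4j$. We must discard the pairs for which this order is too small.

\begin{definition}
An admissible pair $(j,t)$ is \textbf{exceptional} if $\fq^{j/2}$ is principal, or if $\fq^{4j/\ell}$ is principal for some odd prime $\ell\mid n$.
\end{definition}

\begin{lemma}\label{lem:order}
Let $(j,t)$ be admissible and not exceptional. In the notation of Lemma~\ref{lem:family}, the following are true.
\begin{enumerate}
\item The group $\CL(-D)$ has an element of order $n$.
\item Suppose that $n$ is odd, and put $w:=-\alpha/\overline\alpha$. Then $w\overline w=1$, and $w$ has order $n$ in $K^\times/K^{\times n}$. Moreover, the valuation of $w$ at every finite place is divisible by $n$, and $w$ is an $n$th power in $K_v$ for every $v\mid R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h$ be the order of the class of $\fq$, so that $h\mid4j$. For an odd prime $\ell\mid n$, the condition $h\nmid4j/\ell$ gives $\operatorname{ord}_\ell(h)=\operatorname{ord}_\ell(j)$. The odd part of $h$ divides $j/2$, so the condition $h\nmid j/2$ gives $\operatorname{ord}_2(h)\geq\operatorname{ord}_2(j)$. Since $n\mid j$, we conclude that $n\mid h$.

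(2) Clearly $w\overline w=1$. We have $(w)=(\fq/\overline\fq)^{2j}$, which gives the claim about valuations. If $w^{n/\ell}=y^n$ for some $y\in K^\times$ and some prime $\ell\mid n$, then $(y)=(\fq/\overline\fq)^{2j/\ell}$. This ideal lies in the class of $\fq^{4j/\ell}$, so the pair would be exceptional. Hence $w$ has order $n$. Finally, we have
$$w=1-\frac{2D_0Rt}{\overline\alpha}=1-\frac{2Rt\,\alpha}{q^{2j}}.$$
If $v\mid R$, then $n^3\mid R$ gives $|w-1|_v\leq|R|_v<|n|_v^2$, and Hensel's Lemma shows that $w\in K_v^{\times n}$.
\end{proof}

We conclude this section by showing that exceptional pairs are rare, and that their discriminants are small. We will need both facts.

\begin{lemma}\label{lem:exceptional}
Let $j$ be a positive multiple of $2n$, and put $Y:=q^{2j}$. Then there are $O(Y^{\frac16})$ integers $t$ for which $(j,t)$ is exceptional, and each of them satisfies $D(j,t)=O(Y^{\frac13})$. The implied constants depend only on $n$ and $D_0$.
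\end{lemma}

\begin{proof}
If $\fq^{j/2}$ is principal, put $\fb:=\fq^{j/2}$. Otherwise $\fq^{4j/\ell}$ is principal for an odd prime $\ell\mid n$, and we put $\fb:=\fd\,\fq^{2j/\ell}$. In this case, both
$$\fb^2=(D_0)\,\fq^{4j/\ell}\qquad\text{and}\qquad\fb^\ell=(D_0)^{\frac{\ell-1}2}(\alpha)$$
are principal, and so $\fb$ is principal as well.

In either case, a generator $\beta$ of $\fb$ is divisible by $\fq$ and not by $\overline\fq$, so it is irrational. Its norm $b$ is either $Y^{\frac14}$ or one of the numbers $D_0Y^{\frac1\ell}$, so there are $O(1)$ possibilities for $b$, each of which is $O(Y^{\frac13})$. If $a$ is the trace of $\beta$, then $a^2<4b$ and $K=\Q(\sqrt{a^2-4b})$. Hence $D\leq4b$, and there are $O(Y^{\frac16})$ possibilities for $K$. The claim follows from Lemma~\ref{lem:family}(3).
\end{proof}

\section{Lower bound for a sum of central values}\label{sec3}

We now fix $f$, $n$, $S$, and $D_0$ as in Theorem~\ref{thm:main}, and we abbreviate
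$$\mathcal L(D):=|L(f\otimes\chi_{-D},k)|,$$
where $f\otimes\chi_{-D}$ denotes the newform attached to the twist. We will use three results from the literature. The first is a special case of \cite[Theorem~B]{FH}.

\begin{theorem}[Friedberg--Hoffstein]\label{thm:FH}
If $f\otimes\chi_{-D_0}$ has root number $+1$, then there is a positive square-free integer $D$ such that $\mathcal L(D)\neq0$ and $D/D_0$ is a square in $\Q_p$ for every $p\in S$.
\end{theorem}

Replacing $D_0$ by this $D$ does not change the set $\Psi$, so we assume from now on that $\mathcal L(D_0)\neq0$. We write $e(z):=e^{2\pi iz}$.

\begin{theorem}[Waldspurger]\label{thm:W}
If $\mathcal L(D_0)\neq0$, then there are a multiple $M$ of $4$, a character $\psi$ modulo $M$, and a cusp form
$$g(z)=\sum_{u\geq1}c(u)\,e(uz)\in S_{k+\frac12}(\Gamma_0(M),\psi)$$
with $c(D_0)=1$ for which the following are true.
\begin{enumerate}
\item For every prime $p\nmid M$, the form $g$ is an eigenform of $T(p^2)$, and its eigenvalue satisfies $|\lambda_p|\leq2p^{k-\frac12}$.
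\item If $D$ is square-free and $D/D_0$ is a square in $\Q_p$ for every $p\mid M$, then
$$|c(D)|^2=\left(\frac D{D_0}\right)^{k-\frac12}\frac{\mathcal L(D)}{\mathcal L(D_0)}.$$
\end{enumerate}
\end{theorem}

This is the classical form of the results in \cite{W80,W81,W91}. Since $\mathcal L(D_0)\neq0$, the theta lift of $f\otimes\chi_{-D_0}$ to the metaplectic group, taken with respect to the additive character indexed by $D_0$, is cuspidal and has a non-zero $D_0$th Fourier coefficient. The form $g$ is a lowest weight vector in this lift on which that coefficient does not vanish. Its Shimura lift is a twist of $f$, so the inequality in (1) is Deligne's bound \cite{Deligne}, and (2) is \cite[Corollaire~2]{W81}. We need no control over $M$ or $\psi$.

The third result is the subconvexity bound in \cite{BH}.

\begin{theorem}[Blomer--Harcos]\label{thm:BH}
For every $\varepsilon>0$, we have $\mathcal L(D)\ll_{f,\varepsilon}D^{\frac38+\varepsilon}$.
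\end{theorem}

We set $c(u):=0$ unless $u$ is a positive integer. By \cite[Theorem~1.7]{Shimura}, for $p\nmid M$ and all $u\in\Z$, we have
\begin{equation}\label{eq:hecke}
c(p^2u)+\psi(p)\left(\frac{(-1)^ku}p\right)p^{k-1}c(u)+\psi(p)^2p^{2k-1}c(u/p^2)=\lambda_p\,c(u).
\end{equation}
Together with the bound on $\lambda_p$, this gives the usual estimate $|c(Ds^2)|\ll_\varepsilon|c(D)|\,s^{k-\frac12+\varepsilon}$ for square-free $D$ and $\gcd(s,M)=1$.

We now choose the parameters of Section~\ref{sec2}. Put
$$R:=8n^3D_0M\prod_{p\in S}p\qquad\text{and}\qquad M':=4M(D_0R)^2,$$
and let $q\equiv1\pmod{M'}$ be a prime, which we will take to be large. If $(j,t)$ is admissible, then Lemma~\ref{lem:family}(1) and Theorem~\ref{thm:W}(2) show that
\begin{equation}\label{eq:cbound}
|c(u(j,t))|\ll u(j,t)^{\frac k2-\frac14+\varepsilon}\,\mathcal L(D(j,t))^{\frac12}.
\end{equation}
For $j\geq0$, we define the finite sums
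$$B(j):=q^{-kj}\sum_{t\in\Z}c(u(j,t))\qquad\text{and}\qquad P(j):=q^{-kj}\sum_{\substack{t\in\Z\\ q\,\nmid\,t}}c(u(j,t)).$$
Only the terms of $P(j)$ give the ideal classes that we want, but $B(j)$ is the sum that we can compute directly.

\begin{definition}
A function $a\colon\Z\to\C$ is a \textbf{unitary exponential polynomial} if it is a finite sum $a(j)=\sum_\omega p_\omega(j)\,\omega^j$, where the $p_\omega$ are polynomials and every $\omega$ has absolute value $1$.
\end{definition}

\begin{lemma}\label{lem:B}
The function $B$ extends to a unitary exponential polynomial on $\Z$ that satisfies
$$B(0)=1\qquad\text{and}\qquad|B(j)|\leq C\,(2|j|+1),$$
where $C$ does not depend on $q$ or $j$.
\end{lemma}

\begin{proof}
The product
$$F(z):=g(z)\sum_{t\in\Z}e\big((D_0Rt)^2z\big)$$
is a cusp form of weight $k+1\geq2$ on $\Gamma_1(M')$, and it does not depend on $q$. By \eqref{eq:u}, its coefficient at $D_0q^{2j}$ is $q^{kj}B(j)$. Write $F=\sum_iF_i$, where each $F_i$ is an eigenform of all of the Hecke and diamond operators at primes not dividing $M'$, and let $\beta_i$ be the coefficient of $F_i$ at $D_0$.

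Since $q\equiv1\pmod{M'}$, the diamond operator at $q$ is trivial and $T(q)$ is self-adjoint. By Deligne's bound, the eigenvalue of $T(q)$ on $F_i$ is $2q^{k/2}\cos\theta_i$ for some real $\theta_i$. Since $q\nmid D_0$, the Hecke recursion gives
$$B(j)=\sum_i\beta_i\,\frac{\sin((2j+1)\theta_i)}{\sin\theta_i},$$
where the quotient is understood to be $2j+1$ if $\sin\theta_i=0$. The right hand side is a unitary exponential polynomial on $\Z$, and it satisfies the required bound with $C=\sum_i|\beta_i|$. Finally, $u(0,t)<0$ for $t\neq0$, so $B(0)=c(D_0)=1$.
\end{proof}

Next, we use \eqref{eq:hecke} to remove the terms with $q\mid t$.

\begin{lemma}\label{lem:P}
If $q$ is sufficiently large, then there is a unitary exponential polynomial $P^*$ such that $P^*(0)\neq0$ and $P(j)-P^*(j)\to0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Let $j\geq2$. Since $u(j,qt)=q^2u(j-1,t)$, we have
$$q^{kj}\big(B(j)-P(j)\big)=\sum_{t\in\Z}c\big(q^2u(j-1,t)\big).$$
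We apply \eqref{eq:hecke} to each term, noting that $\psi(q)=1$ and $q\equiv1\pmod4$. If $q\nmid t$, then $u(j-1,t)\equiv-(D_0Rt)^2\pmod q$ is a non-zero square modulo $q$. If $q\mid t$, then $u(j-1,t)=q^2u(j-2,t/q)$. It follows that
$$B(j)-P(j)=\lambda_qq^{-k}B(j-1)-q^{-1}P(j-1)-q^{-1}B(j-2).$$
Equivalently, for $j\geq2$ we have
\begin{equation}\label{eq:rec}
P(j)-q^{-1}P(j-1)=G(j),\quad\text{where}\quad G(j):=B(j)-\lambda_qq^{-k}B(j-1)+q^{-1}B(j-2).
\end{equation}

By Lemma~\ref{lem:B}, the function $G$ is defined on all of $\Z$ and is a unitary exponential polynomial. Since $|\lambda_q|q^{-k}\leq2q^{-\frac12}$, we have $G(0)=1+O(q^{-\frac12})$ and $G(j)=O(|j|+1)$, with implied constants that do not depend on $q$. Hence the series
$$P^*(j):=\sum_{i\geq0}q^{-i}\,G(j-i)$$
converges for every $j\in\Z$, and $P^*(0)=1+O(q^{-\frac12})$ is non-zero for large $q$. The translates of $G$ span a finite-dimensional space of unitary exponential polynomials. This space is closed under pointwise limits, so it contains $P^*$. Finally, $P^*$ also satisfies \eqref{eq:rec}, and therefore $P(j)-P^*(j)=q^{1-j}(P(1)-P^*(1))$ for $j\geq1$.
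\end{proof}

We fix a prime $q$ for which Lemma~\ref{lem:P} holds. From here on, implied constants may depend on $q$. The following elementary fact turns the single non-zero value $P^*(0)$ into a lower bound.

\begin{lemma}\label{lem:gaps}
If $a$ is a unitary exponential polynomial that is not identically zero, then there are $\delta>0$ and $H\geq0$ such that $\max_{0\leq i\leq H}|a(h+i)|\geq\delta$ for every $h\in\Z$.
\end{lemma}

\begin{proof}
Write $a(h)=\sum_\omega p_\omega(h)\,\omega^h$ with distinct $\omega$ and non-zero $p_\omega$, and let $\omega_0$ be one of the bases that occur. Let $\sigma$ be the shift operator $(\sigma a)(h):=a(h+1)$. The operator
$$(\sigma-\omega_0)^{\deg p_{\omega_0}}\prod_{\omega\neq\omega_0}(\sigma-\omega)^{1+\deg p_\omega}=:\sum_{i=0}^H\gamma_i\,\sigma^i$$
sends $a$ to $\gamma\,\omega_0^h$ for some constant $\gamma\neq0$. Since $|\omega_0|=1$, we may take $\delta=|\gamma|/\sum_i|\gamma_i|$.
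\end{proof}

\begin{proposition}\label{prop:sum}
Let $\varepsilon>0$. For every sufficiently large $X$, there is a positive multiple $j$ of $2n$ such that $X\ll D_0q^{2j}\leq X$ and
$$\sum_{t\,:\,(j,t)\ \mathrm{admissible}}\mathcal L(D(j,t))^{\frac12}\gg X^{\frac14-\varepsilon}.$$
\end{proposition}

\begin{proof}
The function $a(h):=P^*(2nh)$ is a unitary exponential polynomial with $a(0)\neq0$. Let $\delta$ and $H$ be as in Lemma~\ref{lem:gaps}, and consider the $H+1$ largest multiples $j$ of $2n$ with $D_0q^{2j}\leq X$. All of them satisfy $q^{2j}\gg X$, and one of them satisfies $|P^*(j)|\geq\delta$. If $X$ is large, then Lemma~\ref{lem:P} gives $|P(j)|\geq\delta/2$ for this $j$. The non-zero terms of $P(j)$ come from admissible pairs, and $u(j,t)\leq X$. Hence \eqref{eq:cbound} yields
$$X^{\frac k2}\ll q^{kj}\,|P(j)|\ll X^{\frac k2-\frac14+\varepsilon}\sum_{t\,:\,(j,t)\ \mathrm{admissible}}\mathcal L(D(j,t))^{\frac12},$$
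which is the claim.
\end{proof}

We can now count the non-vanishing twists.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\varepsilon<\frac1{100}$. Let $X$ be large, and let $j$ be given by Proposition~\ref{prop:sum}. By Lemma~\ref{lem:exceptional} and Theorem~\ref{thm:BH}, the exceptional pairs contribute
$$\ll X^{\frac16}\cdot\big(X^{\frac13}\big)^{\frac3{16}+\varepsilon}\ll X^{\frac{11}{48}+\varepsilon}$$
to the sum in Proposition~\ref{prop:sum}. Since $\frac{11}{48}+\varepsilon<\frac14-\varepsilon$, the pairs that are not exceptional contribute $\gg X^{\frac14-\varepsilon}$. Each of them has $D(j,t)\leq X$, so it contributes $O(X^{\frac3{16}+\varepsilon})$ by Theorem~\ref{thm:BH}. Using Lemma~\ref{lem:family}(3), we conclude that
\begin{equation}\label{eq:count}
\#\left\{D\leq X:\begin{array}{l}\mathcal L(D)\neq0,\text{ and }D=D(j,t)\text{ for an admissible}\\ \text{pair }(j,t)\text{ that is not exceptional}\end{array}\right\}\gg X^{\frac1{16}-2\varepsilon}.
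\end{equation}
Every prime in $S$ divides $R$, so each of these $D$ lies in $\Psi$ by Lemma~\ref{lem:family}(1) and Lemma~\ref{lem:order}(1). Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{From Class Groups to Tate--Shafarevich Groups}\label{sec4}

In this section, $f$ has weight $2$ and level $N$, the variety $A/\Q$ is isogenous to $A_f$, and $n$ is odd. We use the following theorem, which is a special case of \cite[Corollary~14.3]{Kato} once one knows that the non-vanishing of $L(f\otimes\chi_{-D},1)$ is invariant under Galois conjugation of $f$ \cite{Shimura2}.

\begin{theorem}[Kolyvagin--Logachev, Kato]\label{thm:Kato}
If $L(f\otimes\chi_{-D},1)\neq0$, then $A'_{-D}(\Q)$ is finite for every $A'/\Q$ that is isogenous to $A_f$.
\end{theorem}

For $K=\Q(\sqrt{-D})$ and a $\Gal(K/\Q)$-module $V$, we write $V^-$ for the subgroup on which the non-trivial automorphism acts by $-1$. The next lemma is the descent argument of Frey \cite{Frey}, in the generality that we require.

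\begin{lemma}\label{lem:descent}
Let $Z\subset A$ be a finite subgroup that is defined over $\Q$ and killed by $n$, and put $A':=A/Z$. Suppose that $L(f\otimes\chi_{-D},1)\neq0$, and that $K=\Q(\sqrt{-D})$ is not contained in $\Q(A'[n])$. Let $\kappa\in H^1(K,Z)^-$ be a class of order $n$ that is trivial at every place dividing $N$ and unramified at every other finite place. Then $\Sha(A_{-D})$ has an element of order $n$.
\end{lemma}

\begin{proof}
Let $\xi$ be the image of $\kappa$ in $H^1(K,A)$. It is trivial at the places dividing $N$ and at the complex place. At every other place, $A$ has good reduction, so the unramified classes in $H^1(K_v,A)$ vanish \cite[Proposition~I.3.8]{Milne}. Therefore $\xi\in\Sha(A/K)[n]^-$.

To find the order of $\xi$, we tensor the exact sequence
$$A'(K)\longrightarrow H^1(K,Z)\longrightarrow H^1(K,A)$$
with $\Z[\frac12]$ and take minus parts. Since $A'(K)^-=A'_{-D}(\Q)$, the kernel of the second map on $H^1(K,Z)^-$ is a quotient of $A'_{-D}(\Q)/nA'_{-D}(\Q)$. The group $A'_{-D}(\Q)$ is finite by Theorem~\ref{thm:Kato}. It has no $n$-torsion, because a non-zero point of $A'(K)^-$ killed by $n$ would generate the field $K$ inside $\Q(A'[n])$. Hence the kernel is trivial, and $\xi$ has order $n$.

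Since $n$ is odd, restriction identifies $H^1(\Q,A_{-D})[n]$ with $H^1(K,A)[n]^-$, and the local restriction maps are injective on $n$-torsion. Thus $\xi$ comes from an element of order $n$ in $\Sha(A_{-D})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sha}]
Let $S$ be the set of primes dividing $N$. In both cases we apply Lemma~\ref{lem:descent}, whose hypothesis on $\Q(A'[n])$ excludes only finitely many $D$.

(1) Let $Z=\mu_n$, and let $D$ be one of the integers counted in \eqref{eq:count}. Let $\kappa$ be the class of the element $w$ from Lemma~\ref{lem:order}(2) in
$$H^1(K,\mu_n)\cong K^\times/K^{\times n}.$$
This class has order $n$, and it lies in the minus part because $w\overline w=1$. It is trivial at every place dividing $R$, and these include the places dividing $nN$. At the remaining finite places it is unramified, since the valuation of $w$ is divisible by $n$. Lemma~\ref{lem:descent} now gives the result.

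(2) Let $Z\cong\Z/n\Z$ be generated by the given point, and take $D_0=N$. We first check that $f\otimes\chi_{-N}$ has root number $+1$. Let $\chi_p$ be the local components of $\chi_{-N}$. The local representation of $f$ at a prime $p$ is an unramified principal series if $p\nmid N$. If $p\mid N$, then it is an unramified twist of the Steinberg representation, and $\chi_p$ is ramified. In both situations, the local root number of the twist is $\chi_p(-1)$. The archimedean root number in weight $2$ is $-1$, and $\prod_p\chi_p(-1)=-1$ because $\chi_{-N}$ is odd. Hence the global root number is $+1$.

We may therefore apply Theorem~\ref{thm:main}. If $D\in\Psi$, then there is a surjection $\CL(-D)\to\Z/n\Z$. By class field theory, it defines an everywhere unramified class $\kappa\in H^1(K,Z)$ of order $n$. Complex conjugation acts on $\CL(-D)$ by inversion, so $\kappa$ lies in the minus part. Since $D/N$ is a square in $\Q_p$ for $p\mid N$, every such $p$ ramifies in $K$. The prime above $p$ thus has order at most $2$ in $\CL(-D)$, and its image in $\Z/n\Z$ is zero. This means that $\kappa$ is trivial at the places dividing $N$, and Lemma~\ref{lem:descent} completes the proof.
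\end{proof}

\end{document}
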